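\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\ed}{\mathrm{ed}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\polylog}{\mathrm{polylog}}

\title{Differentially Private Pattern Matching under Edit Distance\\ with Sublinear Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steiner (ITCS 2024) introduced approximate pattern matching under differential privacy for the Hamming distance, and asked what is possible for the edit distance. We study the reporting variant. Given a public pattern of length $m$ and a private text of length $n$, an algorithm must report every position at which the pattern occurs with at most $k$ edits, and no position at which more than $(1+\gamma)k+\alpha$ edits are needed. For every pattern and every constant $\epsilon$, we give
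\begin{itemize}
\item an $\epsilon$-differentially private algorithm with $\gamma=0$ and $\alpha=k^{2/3}m^{o(1)}\polylog(n)$;
\item for every $\gamma\in(0,1]$, an $\epsilon$-differentially private algorithm with $\alpha=(\gamma^{-1}\log n)^{O(\log\log m)}$;
\item an $(\epsilon,\delta)$-differentially private algorithm with $\gamma=0$ and $\alpha=\widetilde O(\sqrt k)$, together with a lower bound of $\Omega(\sqrt k)$.
\end{itemize}
The first bound is our main result. Edit distance is not a linear query, and for general nonlinear queries of sensitivity one, pure differential privacy forces linear error. We avoid this barrier with a new bound on the metric entropy of edit distance. It also gives a general release theorem: the edit distances from a private string of length $L$ to polynomially many public strings, or even to the languages of polynomial-size automata, can be released under pure differential privacy with error $L^{2/3+o(1)}$. The algorithms take exponential time.
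\end{abstract}

\section{Introduction}

Genomes, transcripts and event logs are often sensitive, and they are usually searched approximately. Steiner~\cite{Steiner} asked how accurately such a search can be answered under differential privacy~\cite{DMNS}. For the Hamming distance, she gave an optimal algorithm for deciding whether an approximate occurrence exists, an algorithm for counting occurrences, and an algorithm for reporting them when the pattern is close to periodic. Her open problems include handling all patterns, allowing $(\epsilon,\delta)$-differential privacy, and passing to the edit distance. The last of these matters in applications, since sequencing and typing errors insert and delete symbols.

The edit distance raises a difficulty of a new kind. A Hamming distance is a sum over the positions of the text, so it is a linear query, and optimal algorithms for releasing many linear queries are known even under pure differential privacy~\cite{Fitzsimons,Zou}. An edit distance is a minimum of exponentially many such sums. It still has sensitivity one, but this alone is of no help, as De~\cite{De} showed. To see why, take a binary code of length $L$ with constant rate and linear distance. Let the $q$-th query be the distance from the input to the set of codewords whose $q$-th message bit is $0$. Answers with error $o(L)$ identify any codeword, which is impossible under $\epsilon$-differential privacy for a small constant $\epsilon$.

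We show that the edit distance cannot hide such a code, and we turn this fact into private algorithms with polynomially sublinear error.

\paragraph*{Privacy model and motivation.}
As in~\cite{Steiner}, the pattern is public, and two texts are neighbours if they differ in one position. This hides any single event in a log, or any single base in a genome. Our general release theorem protects insertions and deletions of single symbols as well.

\paragraph*{Approximate pattern matching.}
Let $d_i$ be the least edit distance between the pattern $P$ and a substring of the text $S$ that starts at position $i$. We must report all $i$ with $d_i\le k$, and only positions with $d_i\le(1+\gamma)k+\alpha$. Whether some $d_i$ is small can be decided by the sparse vector technique, exactly as in~\cite{Steiner}. Reporting is harder, because a single symbol can influence the answers at many positions. We ask whether it is possible with $\gamma=0$ and with $\alpha$ much smaller than $k$.

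\paragraph*{Results.}
The answer is yes, with no assumption on the pattern or the alphabet.

\begin{theorem}[Informal version of Theorem~\ref{thm:report}]\label{thm:intro1}
For $k\ge1$, the reporting problem under edit distance can be solved with high probability
\begin{enumerate}
\item under $\epsilon$-differential privacy, for $\epsilon\ge1/\polylog(m)$, with $\gamma=0$ and $\alpha=k^{2/3}m^{o(1)}\log^3n$;
\item under $\epsilon$-differential privacy, for all $\epsilon,\gamma\in(0,1]$, with $\alpha=(\epsilon^{-1}\gamma^{-1}\log n)^{O(\log\log m)}$;
\item under $(\epsilon,\delta)$-differential privacy, with $\gamma=0$ and $\alpha=\widetilde O(\epsilon^{-1}\sqrt k+\epsilon^{-2})$.
\end{enumerate}
\end{theorem}

To our knowledge, no algorithm with pure differential privacy and a total slack of $o(k)$ was known for this problem. The third item follows from standard tools, and we include it for comparison. The first two come from a theorem that is not specific to pattern matching.

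\begin{theorem}[Special case of Theorem~\ref{thm:release}]\label{thm:intro2}
Let $x$ be a private string of length at most $L$. Let public nondeterministic finite automata be given, whose number, sizes and alphabet size are polynomial in $L$. For $\epsilon\ge1/\polylog(L)$, there is an algorithm that is $\epsilon$-differentially private with respect to insertions, deletions and substitutions, and that with high probability estimates the edit distance from $x$ to the language of every automaton within $L^{2/3+o(1)}$.
\end{theorem}

This covers distances to public strings, approximate dictionary matching and approximate regular expression matching. The error must grow polynomially:

\begin{theorem}[Informal version of Theorem~\ref{thm:lower}]
For $\gamma=0$ and small constant $\delta$, reporting under $(1,\delta)$-differential privacy requires $\alpha=\Omega(\sqrt k)$, already for $m,n=O(k^2)$.
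\end{theorem}

Thus the exponent of $k$ is $1/2$ under approximate privacy. Under pure privacy it lies between $1/2$ and $2/3$, and we do not close this gap.

The main new ingredient is a covering theorem (Theorem~\ref{thm:cover}). Consider the $\exp(O(r\log m))$ strings within $r$ edits of a given string. We split them into only $\exp(r/\polylog(m))$ classes, so that two strings in one class have the same distances to all the public languages up to $r^{2/3}m^{o(1)}$. The proof follows the dynamic program for edit distance up a tree of blocks, under an arbitrary distribution on the input. If the children of a node are nearly independent, their errors average out. If they are correlated, the node has less entropy than its children have in total. A potential function balances these two gains over all levels and all precisions. We then use the covering theorem to analyze a purely private version of the median mechanism.

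\paragraph*{Related work.}
Hu et al.~\cite{Hu} give efficient private data structures for edit distances up to $k$. They support unboundedly many queries, and their error $\widetilde O(k/e^{\epsilon/(\log k\log n)})$ is not sublinear when $\epsilon\le1$. Bernardini et al.~\cite{BBGS} and Guo et al.~\cite{GHW} study private counting and mining of exact substrings. Andersson et al.~\cite{ACHS} study continual counting for streams that differ by an edit.

Algorithm~\ref{alg:median} is a variant of the median mechanism of Roth and Roughgarden~\cite{RR}, with queries selected by the exponential mechanism~\cite{MT}. Algorithm~\ref{alg:envelope} is the likelihood envelope of Fitzsimons~\cite{Fitzsimons}, which is related to the extension theorem of Borgs et al.~\cite{BCSZ}. Fitzsimons used it to obtain the square-root rate for linear queries, and we also follow him in bounding a maximum of likelihoods by moments. His analysis covers a ball by sampling the changed rows, a step that needs linearity. Our covering theorem replaces that step.

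Austin~\cite{Austin} proved that a measure on a product space is a mixture of mostly concentrated measures, whose number is controlled by the total correlation; see also~\cite{Austin2,Eldan}. Lemma~\ref{lem:one} is a statement of this type, with the quantitative dependence that we need, and it uses the entropy method~\cite{BLM}. Trees of blocks are also central to fast approximations of edit distance~\cite{AKO,MR,OpenAI}. Those algorithms compare two given strings, whereas our cover has to serve all queries at once. Lemma~\ref{lem:count} is a simple relative of the encodings of approximate occurrences by Kociumaka, Nogler and Wellnitz~\cite{KNW}. The lower bound is a reconstruction attack in the spirit of Dinur and Nissim~\cite{DN}.

\paragraph*{Paper organization.}
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:upper} proves the covering theorem and the upper bounds, and Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:conclusion} lists open problems. Running times are discussed in Appendix~\ref{app:time}.

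\section{Preliminaries}\label{sec:prelim}

The norm $\|\cdot\|$ is the maximum norm, and entropies use natural logarithms. Throughout, $\epsilon\in(0,1]$ and $\beta,\delta\in(0,1/2]$.

\subsection{String Preliminaries}

Positions are numbered from $0$. The \emph{edit distance} $\ed(u,v)$ is the least number of insertions, deletions and substitutions that turn $u$ into $v$. For a language $\mathcal L$, let $\ed(u,\mathcal L)=\min_{v\in\mathcal L}\ed(u,v)$.

Fix a nondeterministic finite automaton. For states $s,s'$, let $\mathcal L_{s,s'}$ be the set of strings that label a path from $s$ to $s'$. A \emph{table} is a real array indexed by the pairs $(s,s')$ with $\mathcal L_{s,s'}\neq\emptyset$. The table of a string $u$ is $D_u(s,s')=\ed(u,\mathcal L_{s,s'})$. The \emph{min-plus product} of two tables is
\[
(A\otimes A')(s,s')=\min_{s''}\big(A(s,s'')+A'(s'',s')\big),
\]
where $s''$ ranges over the states for which both entries exist. We use three properties:
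\begin{equation}\label{eq:tables}
\|D_u-D_v\|\le\ed(u,v),\qquad D_{uv}=D_u\otimes D_v,\qquad
\Big\|\bigotimes_tA_t-\bigotimes_tA'_t\Big\|\le\sum_t\|A_t-A'_t\|.
\end{equation}
The first is the triangle inequality. The second follows by cutting an optimal alignment, and the corresponding path, between $u$ and $v$. The third holds because each entry is a minimum of sums.

\subsection{Privacy Definition and Problem Definitions}

An algorithm is \emph{$(\epsilon,\delta)$-differentially private} if $\Pr(\mathrm{Alg}(x)\in O)\le e^\epsilon\Pr(\mathrm{Alg}(x')\in O)+\delta$ for all neighbouring inputs $x,x'$ and all sets $O$ of outputs. If $\delta=0$, it is \emph{$\epsilon$-differentially private}, and we speak of pure privacy.

For a pattern $P$ of length $m$, let $d_i(S)$ be the minimum of $\ed(u,P)$ over the prefixes $u$ of the suffix of $S$ that starts at $i$. That suffix is empty if $i\ge|S|$. The empty prefix is allowed, so $d_i(S)\le m$. Also $|d_i(S)-d_{i+1}(S)|\le1$.

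\begin{definition}[Reporting under edit distance]
The input is a public pattern $P$ of length $m$, a public integer $0\le k\le m$, and a private text $S$ of length $n\ge m$. Texts are neighbouring if they differ in one position. A set $I\subseteq\{0,\dots,n-1\}$ has \emph{multiplicative error} $\gamma$ and \emph{additive error} $\alpha$ if it contains every $i$ with $d_i(S)\le k$, and every $i\in I$ satisfies $d_i(S)\le(1+\gamma)k+\alpha$.
\end{definition}

We reduce reporting to the following problem.

\begin{definition}[Distance release]\label{def:release}
An \emph{instance of size $M$} consists of the following public data:
\begin{enumerate}
\item an alphabet with at most $M$ letters, and an automaton with at most $M$ states;
\item the set $\cX$ of all strings of length at most $L$, for some $L\le M$;
\item a function $f:\cX\to\mathbb R^Q$ with $Q\le M^2$, each coordinate of which has the form $x\mapsto\min(K,D_x(s,s'))$, where $K\le\infty$;
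\item a number $B\in[1,M^2]$ such that $f$ takes at most $e^B$ values.
\end{enumerate}
The private input is $x\in\cX$, and $x,x'$ are neighbouring if $\ed(x,x')=1$. The \emph{error} of an output $\hat f$ is $\|\hat f-f(x)\|$.
\end{definition}

We assume that $M$ and $m$ exceed a suitable absolute constant, and we put
\[
w=\lceil5\ln M\rceil,\qquad T=w^3,\qquad \cB(x,r)=\{x'\in\cX:\ed(x,x')\le r\}.
\]
At most $M^5$ strings are within one edit of a string in $\cX$. Performing deletions first and insertions last keeps all intermediate strings in $\cX$. Hence
\begin{equation}\label{eq:ball}
|\cB(x,r)|\le e^{wr}.
\end{equation}

\subsection{Privacy and Information Preliminaries}

Privacy is preserved by post-processing, and the parameters $\epsilon$ and $\delta$ add up under composition~\cite{DR}. We use the standard properties of entropy $H$ and mutual information $I$~\cite{CT}. In particular, Fano's inequality gives the following: if $X$ is uniform on a set $\cP$ and can be recovered from $Z$ with probability at least $1/2$, then
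\begin{equation}\label{eq:fano}
\ln|\cP|\le2I(X;Z)+2\ln2.
\end{equation}
The \emph{total correlation} of $V=(V_1,\dots,V_T)$ is $\TC(V)=\sum_tH(V_t)-H(V)\ge0$. For a positive random variable $\phi$, let $\Ent(\phi)=\E[\phi\ln\phi]-\E\phi\ln\E\phi$. A function on a product set has \emph{differences at most $b$} if changing one coordinate changes its value by at most $b$. Hoeffding's lemma states that a random variable $\zeta$ with values in an interval of length $c$ satisfies $\E e^{\lambda\zeta}\le\exp(\lambda\E\zeta+\lambda^2c^2/8)$.

\section{Upper bounds}\label{sec:upper}

Sections~\ref{sec:median} to~\ref{sec:pure} concern a fixed instance of distance release. Section~\ref{sec:report} returns to pattern matching.

\subsection{The Median Mechanism for Distance Release}\label{sec:median}

Algorithm~\ref{alg:median} maintains a set of candidates for the vector $f(x)$. In each round, it either accepts their coordinatewise median or discards at least half of them.

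\begin{algorithm}[t]
\DontPrintSemicolon
\caption{Median mechanism}\label{alg:median}
\KwIn{string $x\in\cX$, parameters $\eta,\tau>0$}
$\cC\leftarrow f(\cX)$\;
\While{$\cC\neq\emptyset$}{
for every coordinate $q$, let $\mu_q$ be the lower median of $(v_q)_{v\in\cC}$\;
give each pair $(q,\sigma)$ with $\sigma=\pm1$ the score $\sigma(f_q(x)-\mu_q)$, and give \textsc{stop} the score $\tau$\;
choose one of these $2Q+1$ options with probability proportional to $\exp(\eta\cdot\text{score})$\;
\lIf{the choice is \textsc{stop}}{\Return $\mu$}
$\cC\leftarrow\{v\in\cC:\sigma(v_q-\mu_q)>0\}$ for the chosen pair $(q,\sigma)$\;
}
\Return the zero vector\;
\end{algorithm}

A \emph{transcript} is the complete sequence of choices in a run. It determines the output. Let $p_x(y)$ be the probability of transcript $y$ on input $x$. The set of transcripts is finite and does not depend on $x$, and $p_x(y)$ is always positive.

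\begin{lemma}\label{lem:median}
Algorithm~\ref{alg:median} has the following properties.
\begin{enumerate}
\item Its error exceeds $2\tau$ with probability at most $9BQe^{-\eta\tau}$.
\item If $\|f(x)-f(x')\|\le\Delta$ and $\lambda>0$, then
$\sum_yp_x(y)\big(p_{x'}(y)/p_x(y)\big)^\lambda\le\exp(2B\lambda^2\eta^2\Delta^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are at most $B/\ln2+1\le3B$ rounds. In any one round, the probability of choosing an option whose score is at least $\tau$ below the maximum is at most $3Qe^{-\eta\tau}$. Suppose this never happens. Since \textsc{stop} has score $\tau$, every chosen pair has positive score, so $f(x)$ stays in $\cC$. The algorithm therefore ends by choosing \textsc{stop}, and at that moment all scores are below $2\tau$. This proves the first claim.

For the second claim, condition on the previous rounds. Corresponding scores for $x$ and $x'$ differ by at most $\Delta$. So the log-likelihood ratio of the next choice lies in an interval of length $2\eta\Delta$. Its mean under $x$ is at most $0$, by Jensen's inequality. By Hoeffding's lemma, each round contributes a factor of at most $\exp(\lambda^2\eta^2\Delta^2/2)$.
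\end{proof}

\begin{corollary}\label{cor:approx}
Distance release can be solved under $(\epsilon,\delta)$-differential privacy with error $O\big(\epsilon^{-1}\sqrt{B\log(1/\delta)}\log(M/\beta)\big)$, with probability $1-\beta$.
\end{corollary}
\begin{proof}
Take $\eta=\epsilon/\sqrt{32B\ln(1/\delta)}$ and $\tau=\eta^{-1}\ln(9BQ/\beta)$. Let $x,x'$ be neighbours, and let $\lambda=2\epsilon^{-1}\ln(1/\delta)\ge1$. Apply Lemma~\ref{lem:median} with $\Delta=1$ and exponent $\lambda+1\le2\lambda$. By Markov's inequality, the probability under $x'$ that $p_{x'}(y)>e^\epsilon p_x(y)$ is at most $\exp(-\lambda\epsilon+8B\lambda^2\eta^2)=\delta$.
\end{proof}

For pure privacy, adding up the losses of the rounds would require $\eta=O(\epsilon/B)$, and the error would be linear in $B$. To do better, we need the structure of the edit distance.

\subsection{Covering a Ball of Strings}\label{sec:cover}

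In this section, $\theta$ is a parameter with $1/w\le\theta\le1/48$. All random variables take finitely many values.

\subsubsection{One node}

The first lemma says that revealing a limited amount of information about a random vector makes every function with bounded differences concentrated. The amount is proportional to $1/\theta$, and the resulting deviation is proportional to $\theta$. It is important that both dependences are linear.

\begin{lemma}\label{lem:one}
Let $V=(V_1,\dots,V_T)$ be a random element of a finite product set $\Omega$. There is a random variable $Y$, jointly distributed with $V$, such that
\begin{enumerate}
\item $I(V;Y)\le(2/\theta)\,\TC(V)$;
\item for every value $y$ of $Y$ and every $F:\Omega\to\mathbb R$ with differences at most $b$, there is a number $c_{F,y}$ with $\Pr\big(|F(V)-c_{F,y}|>6\theta Tb\;\big|\;Y=y\big)\le2e^{-w}$.
\end{enumerate}
\end{lemma}
\begin{proof}
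Let $E\subseteq\{1,\dots,T\}$ contain each index independently with probability $\theta$, independently of everything else. Let $V_{-E}$ consist of the coordinates of $V$ outside $E$, and let $\widetilde V=(E,V_{-E})$. Choose $Y$ to maximize
\begin{equation}\label{eq:objective}
I(\widetilde V;Y)-(1-\theta/2)\,I(V;Y).
\end{equation}
The maximum exists. Indeed, let $\Psi(\nu)$ be the value of $H(\widetilde V)-(1-\theta/2)H(V)$ when $V$ has law $\nu$. Then~\eqref{eq:objective} is the value of $\Psi$ at the law of $V$, minus its average over the conditional laws given $Y$. The function $\Psi$ is continuous on a simplex, so the convex hull of its graph is compact. Hence the best finite mixture is attained.

\emph{The information bound.} By subadditivity, $H(V_{-E}\mid E)\le(1-\theta)\sum_tH(V_t)$. By the chain rule, and because conditioning reduces entropy,
\[
H(V_{-E}\mid E,Y)\ge(1-\theta)\sum_tH(V_t\mid V_1,\dots,V_{t-1},Y)=(1-\theta)H(V\mid Y).
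\]
Subtracting gives $I(\widetilde V;Y)\le(1-\theta)(\TC(V)+I(V;Y))$. A constant $Y$ makes~\eqref{eq:objective} zero, so the maximum is nonnegative. Therefore $(\theta/2)I(V;Y)\le\TC(V)$.

\emph{An entropy inequality.} For the rest of the proof, condition on $Y=y$. Let $\phi=\phi(V)>0$ have mean $1$. For small $p>0$, refine $Y$ on this event by a bit $A$ that equals $1$ with probability $p\phi(V)$. Then
\[
I(V;A)=p\,\Ent(\phi)+O(p^2),\qquad I(\widetilde V;A)=p\,\Ent(\bar\phi)+O(p^2),\qquad\text{where }\bar\phi=\E[\phi\mid\widetilde V].
\]
The refinement cannot increase~\eqref{eq:objective}. Letting $p\to0$ gives $\Ent(\bar\phi)\le(1-\theta/2)\Ent(\phi)$. By homogeneity, this holds for every positive $\phi$. So for every positive function $\psi$ of $\widetilde V$,
\begin{equation}\label{eq:ent}
\frac\theta2\,\Ent(\phi)\le\Ent(\phi)-\Ent(\bar\phi)=\E\Big[\phi\ln\frac{\phi}{\bar\phi}\Big]\le\E\Big[\phi\ln\frac\phi\psi-\phi+\psi\Big].
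\end{equation}
The last step uses $\bar\phi\ln(\bar\phi/\psi)-\bar\phi+\psi\ge0$.

\emph{Concentration.} Assume $b>0$, as otherwise $F$ is constant. We apply~\eqref{eq:ent} to a smoothed version of $F$. Fix a point $o\in\Omega$, and let $v^E$ be $v$ with its coordinates in $E$ replaced by those of $o$. Define
\[
g(v)=\E_E\,F(v^E),\qquad\zeta=F(V^E)-g(V).
\]
Then $|g-F|\le\theta Tb$ everywhere, and $F(V^E)$ is a function of $\widetilde V$.

Given $V$, the variable $\zeta$ has mean zero. Revealing the indicators of $E$ one at a time writes it as a sum of martingale increments $(\mathbf 1_{t\in E}-\theta)b_t$, where $b_t$ depends on the earlier indicators and $|b_t|\le b$. Let $s_0=1/(b\sqrt{\theta T})$ and $|s|\le s_0$. Since $e^u\le1+u+u^2$ for $|u|\le1$,
\[
\E[e^{s\zeta}\mid V]\le\exp(\theta Tb^2s^2)\le1+2\theta Tb^2s^2.
\]
Now take $\phi=e^{sg(V)}$ and $\psi=e^{sF(V^E)}$ in~\eqref{eq:ent}. This gives
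\[
\Ent(e^{sg})\le\frac2\theta\,\E\big[e^{sg}(e^{s\zeta}-1-s\zeta)\big]\le4Tb^2s^2\,\E e^{sg}.
\]
The derivative of $s^{-1}\ln\E e^{sg}$ is $\Ent(e^{sg})/(s^2\E e^{sg})$, which is therefore at most $4Tb^2$. Integrating from $0$ yields
\[
\ln\E e^{\pm s_0(g-\E g)}\le4Tb^2s_0^2=4/\theta\le4w.
\]
By Markov's inequality, $|g-\E g|\le5w/s_0$ except with probability $2e^{-w}$. Finally, $\theta T\ge w^2$ implies $5w/s_0=5wb\sqrt{\theta T}\le5\theta Tb$. So $c_{F,y}=\E g$ has the required property.
\end{proof}

\subsubsection{The whole tree}

We apply Lemma~\ref{lem:one} at every node of a tree and at every precision. The information that it reveals will be paid for by the correlation between siblings.

\begin{lemma}\label{lem:tree}
Let $x_1,\dots,x_{T^h}$ be fixed strings. Let $X=(X_1,\dots,X_{T^h})$ be random strings with an arbitrary joint distribution, such that always $\ed(X_t,x_t)\le\ell$. Put $H_0=\sum_tH(X_t)$, and let $D_X$ be the table of the concatenation of the $X_t$. For every $0\le j\le h$, there are a random variable $Z$ and a table $A$ determined by $Z$ such that
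\[
I(X;Z)\le\frac2\theta\Big(1+\frac\theta2\Big)^{-(h-j)}H_0
\]
and, except with probability at most $2M^2hT^he^{-w}$,
\[
\|A-D_X\|\le\ell T^h\binom hj(12\theta)^j.
\]
\end{lemma}
\begin{proof}
Place the strings at the leaves of a complete $T$-ary tree of height $h$. For a node $v$, let $X_v$ be the tuple of random strings below $v$, and let $x_v$ be the concatenation of the fixed strings below $v$. Put
\[
a_{i,j}=\ell T^i\binom ij(12\theta)^j,\qquad\text{so that}\qquad a_{i+1,j+1}=Ta_{i,j+1}+12\theta Ta_{i,j}.
\]
For every node $v$ and every $j\ge0$, we construct a \emph{summary} $Z_{v,j}$ and a table $A_{v,j}$ determined by it. The summaries of $v$ are generated from $X_v$ and from independent randomness belonging to the nodes of its subtree. They are nested: $Z_{v,j}$ is a function of $Z_{v,j+1}$.

\paragraph*{Construction.}
For every $v$, let $Z_{v,0}$ be constant, and let $A_{v,0}=D_{x_v}$. For a leaf $v$ and $j\ge1$, let $Z_{v,j}=X_v$ and $A_{v,j}=D_{X_v}$.

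Let $v$ have height $i+1$, and call its children $1,\dots,T$. Write $U_j=(Z_{1,j},\dots,Z_{T,j})$. For each $j\ge0$ and each value $u$ of $U_j$, apply Lemma~\ref{lem:one} to the conditional law of $U_{j+1}$ given $U_j=u$. Use the resulting channel, with fresh randomness, to generate $Y_{j+1}$ from $U_{j+1}$. Set
\[
Z_{v,j+1}=(U_j,Y_1,\dots,Y_{j+1}).
\]
These summaries are nested, because the $U_j$ are.

To define the table, fix the value of $U_j$. This fixes the tables $A_{t,j}$ of the children. Let $C_t$ be obtained by moving each entry of $A_{t,j+1}$ to the nearest number within distance $a_{i,j}$ of the corresponding entry of $A_{t,j}$. Then $C_t$ is a function of $Z_{t,j+1}$, and any two of its values are within $2a_{i,j}$ of each other. By~\eqref{eq:tables}, every entry $F$ of $C_1\otimes\dots\otimes C_T$ is a function of $U_{j+1}$ with differences at most $2a_{i,j}$. Let the corresponding entry of $A_{v,j+1}$ be the number $c_{F,Y_{j+1}}$ from Lemma~\ref{lem:one}. Then, except with probability $2M^2e^{-w}$,
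\begin{equation}\label{eq:good}
\|A_{v,j+1}-C_1\otimes\dots\otimes C_T\|\le12\theta Ta_{i,j}.
\end{equation}

\paragraph*{Accuracy analysis.}
Except with probability $2M^2hT^he^{-w}$, inequality~\eqref{eq:good} holds for all internal nodes and all $j<h$. On this event, we claim that $\|A_{v,j}-D_{X_v}\|\le a_{i,j}$ for all $j\le h$ and all nodes $v$, where $i$ is the height of $v$. For $j=0$ this follows from~\eqref{eq:tables}, and for leaves with $j\ge1$ it is trivial.

For the inductive step, each entry of $D_{X_t}$ lies in the interval into which we moved the entry of $A_{t,j+1}$. So the move does not increase the error, and $\|C_t-D_{X_t}\|\le a_{i,j+1}$. By~\eqref{eq:tables} and~\eqref{eq:good},
\[
\|A_{v,j+1}-D_{X_v}\|\le Ta_{i,j+1}+12\theta Ta_{i,j}=a_{i+1,j+1}.
\]

\paragraph*{Information analysis.}
Consider again a node $v$ with children $1,\dots,T$. Given $X_v$, the summaries of the children are independent, and the law of $Z_{t,j}$ depends only on $X_t$. Hence $H(U_j\mid X_v)=\sum_tH(Z_{t,j}\mid X_t)$, which gives
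\begin{equation}\label{eq:saving}
I(X_v;U_j)=\sum_tI(X_t;Z_{t,j})-\TC(U_j).
\end{equation}
Given $U_j$, the variables $Y_1,\dots,Y_j$ are independent of $(X_v,Y_{j+1})$. So, by data processing, Lemma~\ref{lem:one} and nestedness,
\begin{align}
I(X_v;Z_{v,j+1})-I(X_v;U_j)&\le I(U_{j+1};Y_{j+1}\mid U_j)\notag\\
&\le\frac2\theta\Big(\sum_tH(Z_{t,j+1}\mid U_j)-H(U_{j+1}\mid U_j)\Big)\notag\\
&\le\frac2\theta\Big(\sum_tH(Z_{t,j+1}\mid Z_{t,j})-H(U_{j+1}\mid U_j)\Big)\notag\\
&=\frac2\theta\big(\TC(U_{j+1})-\TC(U_j)\big).\label{eq:cost}
\end{align}

Let $I_{i,j}$ be the sum of $I(X_v;Z_{v,j})$ over the nodes of height $i$. Let $R_{i,j}$ be the sum of $\TC(U_j)$ over the nodes of height $i+1$. We have $I_{i,0}=R_{i,0}=0$, and $0\le R_{i,j}\le I_{i,j}\le H_0$ by~\eqref{eq:saving}. Summing~\eqref{eq:saving} and~\eqref{eq:cost} over the nodes of height $i+1$ gives
\begin{equation}\label{eq:rec}
I_{i+1,j+1}\le I_{i,j}-R_{i,j}+\frac2\theta\,(R_{i,j+1}-R_{i,j}).
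\end{equation}
Put $z=(1+\theta/2)^{-1}$, and define the convergent sums
\[
\Phi_i=\sum_{j\ge0}z^jI_{i,j},\qquad R_i=\sum_{j\ge0}z^jR_{i,j}.
\]
Multiply~\eqref{eq:rec} by $z^{j+1}$ and sum over $j\ge0$. Since $(2/\theta)(1/z-1)=1$, the correlation terms cancel:
\[
\Phi_{i+1}\le z\Big(\Phi_i-R_i+\frac2\theta\Big(\frac1z-1\Big)R_i\Big)=z\Phi_i.
\]
Also $\Phi_0\le H_0\sum_{j\ge1}z^j=2H_0/\theta$. Thus $z^jI_{h,j}\le\Phi_h\le z^h\cdot2H_0/\theta$. The lemma follows by taking the $j$-th summary and the $j$-th table of the root.
\end{proof}

\subsubsection{From information to covers}

\begin{theorem}[Covering theorem]\label{thm:cover}
Let $1/w\le\theta\le1/48$ and $0<\rho\le1$. Put
\[
\xi=\frac{\ln(1/(24\theta))}{3\ln w},\qquad J=\Big\lceil\frac4\theta\ln\frac{32w}{\theta\rho}\Big\rceil,\qquad G=\frac{40w^4}{\rho}\,(12\theta)^{-J}.
\]
For every $x\in\cX$ and every integer $r\ge1$, the ball $\cB(x,r)$ can be partitioned into at most $e^{\rho r}$ classes such that $\|D_u-D_v\|\le Gr^{1-\xi}$ whenever $u$ and $v$ are in the same class.
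\end{theorem}
\begin{proof}
Note that $0<\xi\le1/3$ and $T^{-\xi}=24\theta$. We may assume $r\le M$, since $\cB(x,M)=\cX$. Let $\ell=\lceil4w/\rho\rceil\le5w/\rho$. If $r\le\ell$, one class suffices, because $2r\le2\ell r^{1-\xi}$. So assume $r>\ell$, and let $N=\lceil r/\ell\rceil\le2r/\ell$.

Let $u\in\cB(x,r)$, and cut an optimal alignment of $x$ and $u$ into $N$ pieces with at most $\ell$ edits each. This gives factorizations $x=x_1\cdots x_N$ and $u=u_1\cdots u_N$ with $\ed(x_t,u_t)\le\ell$. Fix one such pair for each $u$, and group the strings $u$ by the factorization of $x$. The number of groups is at most $(M+1)^N\le e^{wN}\le e^{\rho r/2}$. It remains to split one group into at most $e^{\rho r/2}$ classes.

Let $h=\lceil\log_TN\rceil$, and pad all factorizations to $T^h$ factors with empty strings. Put $j=\max(h-J,0)$ and $a=\ell T^h2^h(12\theta)^j$. Let $\cP$ be a maximal subset of the group whose tables have pairwise distances greater than $2a$. Assign every string of the group to a member of $\cP$ whose table is within $2a$ of its own. This gives $|\cP|$ classes, each of diameter at most $4a$. Since $r/\ell\le T^h\le2Tr/\ell$,
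\[
4a\le8Tr\,(24\theta)^h(12\theta)^{-J}\le8Tr\,(\ell/r)^\xi(12\theta)^{-J}\le Gr^{1-\xi}.
\]

To bound $|\cP|$, let $X$ be the factorization of a uniformly random member of $\cP$. By~\eqref{eq:ball}, $H_0\le Nw\ell\le2wr$. Apply Lemma~\ref{lem:tree}. Its failure probability is at most $2w^4M^3e^{-w}\le1/2$, because $h\le w$ and $T^h\le w^3M$. When it does not fail, $A$ is within $a$ of $D_X$, and this identifies $X$. If $j=0$, then $Z$ can be taken constant. Otherwise $h-j=J$, and $1+\theta/2\ge e^{\theta/4}$ gives
\[
I(X;Z)\le\frac2\theta\,e^{-\theta J/4}\cdot2wr\le\frac{\rho r}8.
\]
In both cases,~\eqref{eq:fano} gives $\ln|\cP|\le\rho r/4+2\ln2\le\rho r/2$, where we used $\rho r>4w$.
\end{proof}

\subsection{Pure Differential Privacy}\label{sec:pure}

Algorithm~\ref{alg:envelope} applies the envelope of~\cite{Fitzsimons} to the transcripts of Algorithm~\ref{alg:median}. It is private for every choice of parameters. The covering theorem is needed only to show that it is accurate.

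\begin{algorithm}[t]
\DontPrintSemicolon
\caption{Envelope of the median mechanism}\label{alg:envelope}
\KwIn{string $x\in\cX$, parameters $\epsilon,\eta,\tau$}
for every transcript $y$, let $\bar p_x(y)=\max_{u\in\cX}e^{-\epsilon\,\ed(x,u)/2}\,p_u(y)$\;
sample $y$ with probability proportional to $\bar p_x(y)$\;
\Return the output of Algorithm~\ref{alg:median} that corresponds to $y$\;
\end{algorithm}

\begin{lemma}\label{lem:envelope}
Let $G\ge1$ and $0\le\xi\le1/2$. Suppose that every ball $\cB(x,r)$ with $r\ge1$ can be partitioned into at most $e^{\epsilon r/8}$ classes, on each of which $f$ has diameter at most $Gr^{1-\xi}$. Then Algorithm~\ref{alg:envelope}, with suitable $\eta$ and $\tau$, is $\epsilon$-differentially private, and with probability $1-\beta$ its error is
\[
O\Big(GB^{1-\xi}\,w^{3/2}\epsilon^{-5/2}\ln\frac2{\epsilon\beta}\Big).
\]
\end{lemma}
\begin{proof}
Set $\lambda=16w/\epsilon$, $r_0=\lceil(4/\epsilon)\ln(8/(\epsilon\beta))\rceil$ and $r_1=8B/\epsilon$. Define $\eta$ and $\tau$ by
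\[
2B\lambda\eta^2G^2r_1^{1-2\xi}=\epsilon/16,\qquad\eta\tau=wr_0+\ln(18BQ/\beta).
\]
Then $1/\eta=O(GB^{1-\xi}w^{1/2}\epsilon^{-3/2})$, so $2\tau+r_0$ is within the claimed bound.

\paragraph*{Privacy analysis.}
For neighbours $x$ and $x'$, the triangle inequality shows that $\bar p_x(y)$ and $\bar p_{x'}(y)$ are within a factor of $e^{\epsilon/2}$ for every $y$. So are their sums over $y$. The sampling probabilities are therefore within a factor of $e^\epsilon$.

\paragraph*{Accuracy analysis.}
We first show that for every integer $r\ge1$,
\begin{equation}\label{eq:growth}
\sum_y\max_{u\in\cB(x,r)}p_u(y)\le e^{\epsilon r/4}.
\end{equation}
If $r<r_1$, use the assumed partition. If $r\ge r_1$, partition the ball by the value of $f$. In both cases there are at most $e^{\epsilon r/8}$ classes, and the diameter $\Delta$ of $f$ on each class satisfies $\Delta^2\le G^2r_1^{1-2\xi}r$. Let $\cC$ be a class, and fix $v\in\cC$. By Jensen's inequality,~\eqref{eq:ball} and Lemma~\ref{lem:median},
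\[
\sum_y\max_{u\in\cC}p_u(y)\le\bigg(\sum_{u\in\cC}\sum_yp_v(y)\Big(\frac{p_u(y)}{p_v(y)}\Big)^\lambda\bigg)^{1/\lambda}\le\exp\Big(\frac{wr}\lambda+2B\lambda\eta^2\Delta^2\Big)\le e^{\epsilon r/8}.
\]
Summing over the classes proves~\eqref{eq:growth}.

Call a transcript \emph{bad} if its output is more than $2\tau+r_0$ away from $f(x)$. For $u\in\cB(x,r_0)$, such an output is more than $2\tau$ away from $f(u)$. By Lemma~\ref{lem:median}, the bad transcripts have probability at most $(\beta/2)e^{-wr_0}$ under $p_u$. Hence
\begin{align*}
\sum_{y\text{ bad}}\bar p_x(y)&\le\sum_{u\in\cB(x,r_0)}\sum_{y\text{ bad}}p_u(y)+\sum_{r>r_0}e^{-\epsilon r/2}\sum_y\max_{u\in\cB(x,r)}p_u(y)\\
&\le\frac\beta2+\sum_{r>r_0}e^{-\epsilon r/4}\le\frac\beta2+\frac4\epsilon\,e^{-\epsilon r_0/4}\le\beta.
\end{align*}
Since $\bar p_x\ge p_x$, the normalizing constant is at least $1$. So a bad transcript is sampled with probability at most $\beta$.
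\end{proof}

\begin{theorem}\label{thm:release}
Distance release can be solved under $\epsilon$-differential privacy, with probability $1-\beta$, with each of the following errors:
\begin{enumerate}
\item $B^{2/3}\cdot M^{O(\log\log\log M/\log\log M)}\cdot\log(1/\beta)$, if $\epsilon\ge(\log M)^{-O(1)}$;
\item $B^{1-\Omega(1/\log\log M)}\cdot(\epsilon^{-1}\log M)^{O(1)}\cdot\log(1/\beta)$, for every $\epsilon\in(0,1]$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $\|f(u)-f(v)\|\le\|D_u-D_v\|$. So Theorem~\ref{thm:cover} with $\rho=\epsilon/8$ provides the partitions needed in Lemma~\ref{lem:envelope}.

For the first bound, take $\theta=(\ln w)^3/w$. Then $\xi=1/3-O(\ln\ln w/\ln w)$. As $\rho\ge w^{-O(1)}$, we have $J=O(w/(\ln w)^2)$, and hence $G\le w^{J+O(1)}=\exp(O(w/\ln w))$. Since $B\le M^2\le e^w$,
\[
GB^{1-\xi}\le B^{2/3}\exp\big(O(w\ln\ln w/\ln w)\big).
\]
For the second bound, take $\theta=1/48$. Then $\xi=\ln2/(3\ln w)$, $J=O(\log(w/\epsilon))$ and $G=(w/\epsilon)^{O(1)}$.
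\end{proof}

To obtain Theorem~\ref{thm:intro2}, take the disjoint union of the automata, $K=\infty$, $M=L^{O(1)}$ and $B=O(L\log M)$. The distance to a language is the minimum of the table entries that lead from an initial state to an accepting state.

\subsection{Reporting}\label{sec:report}

We cut the text into windows of length at most $3m$. Within a window, we release the distances $d_i$ truncated at a value $K$ close to $k$. Truncation makes $B$ depend on $K$ rather than on $m$, up to a logarithmic factor.

Replace every letter that does not occur in $P$ by one new letter $\#$. This does not change any $d_i$, and the resulting alphabet $\Sigma$ has at most $m+1$ letters.

\begin{lemma}\label{lem:count}
Let $1\le K\le m$, and let $\cX$ be the set of strings over $\Sigma$ of length at most $3m$. The function $f(x)=(\min(K,d_i(x)))_{0\le i<m}$ is an instance of distance release with $M=3m$ and $B=O(K\log m)$.
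\end{lemma}
\begin{proof}
Take an automaton with states $-m+1,\dots,m$. A state $s<0$ moves to $s+1$ on every letter, a state $0\le s<m$ moves to $s+1$ on $P[s]$, and state $m$ has a loop on every letter. Then $\mathcal L_{-i,m}=\Sigma^iP\Sigma^*$. An alignment of $x$ with a string of this language splits $x$ as $x_1x_2x_3$, with $x_2$ aligned to $P$. Its cost is at least
\[
\big||x_1|-i\big|+\ed(x_2,P)\ge\big||x_1|-i\big|+d_{|x_1|}(x)\ge d_i(x).
\]
If $i\le|x|$, the cost $d_i(x)$ is attained. If $i>|x|$, then $d_i(x)=m\ge K$. In both cases, $f_i(x)=\min(K,D_x(-i,m))$.

It remains to count the values of $f$. If $K>m/2$, then already $|\cX|=\exp(O(K\log m))$. Let $K\le m/2$. For every $i$ with $d_i(x)<K$, choose a substring starting at $i$ that attains $d_i(x)$. It has length at least $m/2$. Take a minimal subfamily of these substrings that covers the same positions. No position lies in three of its members, so it has at most $12$ members.

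Replace every uncovered symbol of $x$ by $\#$. No distance $d_i$ decreases, and those below $K$ do not change. Thus $f(x)$ is determined by $|x|$ and by the at most $12$ substrings with their starting positions. Each substring is described by fewer than $K$ edits to $P$, so there are $\exp(O(K\log m))$ possibilities.
\end{proof}

\begin{theorem}\label{thm:report}
Let $\Lambda=\log_2(n/\beta)$. For every pattern $P$ and every $k$, reporting under edit distance can be solved with probability $1-\beta$
\begin{enumerate}
\item under $\epsilon$-differential privacy, for $\epsilon\ge(\log m)^{-O(1)}$, with $\gamma=0$ and
\[
\alpha=(k^{2/3}\Lambda+\Lambda^3)\cdot m^{O(\log\log\log m/\log\log m)};
\]
\item under $\epsilon$-differential privacy, for all $\epsilon,\gamma\in(0,1]$, with $\alpha=(\Lambda/(\epsilon\gamma))^{O(\log\log m)}$;
\item under $(\epsilon,\delta)$-differential privacy, with $\gamma=0$ and $\alpha=O(\Gamma_0\sqrt k+\Gamma_0^2)$, where $\Gamma_0=\epsilon^{-1}\Lambda\sqrt{\log m\log(1/\delta)}$.
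\end{enumerate}
\end{theorem}
\begin{proof}
For every multiple $b$ of $m$ below $n$, consider the window of length $3m$ that starts at $b$, cut off at the end of $S$. On each window, independently solve the instance of Lemma~\ref{lem:count}, with privacy parameters $\epsilon/3$ (and $\delta/3$) and failure probability $\beta/n$. We fix $K$ below. By Theorem~\ref{thm:release} and Corollary~\ref{cor:approx}, the error is at most $\Delta=\Gamma K^{1-\xi}$, where $\Gamma\ge1$ and $\xi$ do not depend on $K$. In the three cases,
\begin{enumerate}
\item $\xi=1/3$ and $\Gamma=\Lambda\cdot m^{O(\log\log\log m/\log\log m)}$;
\item $\xi=\Omega(1/\log\log m)$ and $\Gamma=\Lambda\cdot(\epsilon^{-1}\log m)^{O(1)}$;
\item $\xi=1/2$ and $\Gamma=O(\Gamma_0)$.
\end{enumerate}
Choose $K=\min\big(m,\max(2k,\lceil(5\Gamma)^{1/\xi}\rceil)\big)$. Report position $b+i<n$ if the $i$-th estimate in the window starting at $b$ is at most $k+\Delta$.

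\paragraph*{Privacy analysis.}
A position of $S$ lies in at most three windows. Neighbouring texts therefore give identical inputs to all windows but three, and inputs within one edit to those three. Privacy follows by composition.

\paragraph*{Accuracy analysis.}
A substring attaining $d_i(S)$ has length at most $2m$. So the first $m$ distances of each window agree with the corresponding distances in $S$. With probability $1-\beta$, all estimates have error at most $\Delta$. Then every $i$ with $d_i(S)\le k$ is reported, and every reported $i$ satisfies $\min(K,d_i(S))\le k+2\Delta$.

If $K=m$, this minimum equals $d_i(S)$. If $K<m$, then $k\le K/2$ and $2\Delta\le2K/5$. So $k+2\Delta<K$, and again the minimum equals $d_i(S)$. Every reported position thus satisfies
\[
d_i(S)\le k+2\Delta\le k+4\Gamma k^{1-\xi}+(5\Gamma)^{1/\xi}.
\]
This proves the first and third claims. For the second, use $4\Gamma k^{1-\xi}\le\gamma k+(4\Gamma/\gamma)^{1/\xi}$, which follows by comparing $k$ with $(4\Gamma/\gamma)^{1/\xi}$.
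\end{proof}

If $n=O(m)$, the whole text can serve as one window, and Lemma~\ref{lem:count} holds with other constants. In that case the bounds also hold when neighbouring texts may differ by an insertion or a deletion.

\section{Lower bound}\label{sec:lower}

We construct a pattern whose shifts measure the correlations of a private vector with nearly orthogonal sign vectors. An accurate report reveals most signs of these correlations, and this reveals too much about the vector.

\begin{theorem}\label{thm:lower}
For every $k\ge10$, there are a pattern $P$ over four letters and a text length $n$, with $m\le n=O(k^2)$, for which the following holds. Every $(1,1/100)$-differentially private algorithm that solves the reporting problem with $\gamma=0$ and success probability $19/20$ has $\alpha=\Omega(\sqrt k)$.
\end{theorem}
\begin{proof}
Let $N$ be the largest number of the form $2^t-1$ with $(3N-1)/2\le k$. Then $N\ge7$ and $N\ge k/3$. Put $g=k-(3N-1)/2$. Let $y\in\{\pm1\}^N$ be a maximal-length shift register sequence. Any two distinct cyclic shifts of $y$ have inner product $-1$~\cite{Golomb}. So the matrix $C$ with $C_{j,t}=y_{(t-j)\bmod N}$ has spectral norm at most $\sqrt{N+1}$.

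We use the letters $+1$, $-1$, $\mathtt a$ and $\mathtt b$. To \emph{spread} a sequence means to insert $2k$ copies of $\mathtt a$ before each of its symbols. Let $P$ be the spread version of the first $2N+g$ symbols of $yyy\cdots$. For $x\in\{\pm1\}^N$, let $S_x$ be the spread version of $\mathtt b^Nx\,\mathtt b^{N+g}$. Put $u=Cx$, and note that every $u_j$ is odd.

Let $0\le j<N$, and place $P$ at position $i_j=j(2k+1)$ of $S_x$. The number of mismatches is
\[
h_j=N+g+\frac{N-u_j}2=k+\frac{1-u_j}2\le2k.
\]
We claim that $d_{i_j}(S_x)=h_j$. An alignment of smaller cost displaces each symbol by fewer than $2k$ positions. So it can match a letter $\pm1$ of $P$ only to the letter directly opposite. It must then pay for each of the $h_j$ mismatched letters, a contradiction.

Let $x$ be uniformly random. Let $\sigma_j=1$ if $i_j$ is reported, and $\sigma_j=-1$ otherwise. If the algorithm succeeds, then $\sigma_j$ is the sign of $u_j$ unless $1-2\alpha\le u_j\le-1$. In either case, $\sigma_ju_j\ge|u_j|-4\alpha$. We always have $\sum_j|u_j|\le N\sqrt{N+1}$, and Khintchine's inequality with the optimal constant~\cite{Szarek} gives $\E|u_j|\ge\sqrt{N/2}$. Allowing for failure,
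\begin{equation}\label{eq:low}
\E\langle\sigma,Cx\rangle\ge N\sqrt{N/2}-4\alpha N-\tfrac1{10}N\sqrt{N+1}.
\end{equation}

We now bound the same quantity using privacy. Let $\mu_t=\E[x_t\mid\sigma]$ and $c=(e-1)/(e+1)$. Let $p$ and $q$ be the laws of $\sigma$ given $x_t=1$ and $x_t=-1$, so that $\mu_t=(p-q)/(p+q)$. Privacy gives $\sum_\sigma(p-eq)_+\le1/100$, and the same bound with $p$ and $q$ exchanged. Hence
\[
\E(|\mu_t|-c)_+=\frac{1-c}2\sum_\sigma\big((p-eq)_++(q-ep)_+\big)\le\frac1{100}.
\]
As $\mu_t^2\le c^2+2(|\mu_t|-c)_+$, we get $\E\mu_t^2\le c^2+1/50<1/4$. By the Cauchy--Schwarz inequality,
\[
\E\langle\sigma,Cx\rangle=\E\langle C^{\mathsf T}\sigma,\mu\rangle\le\sqrt{N(N+1)}\cdot\sqrt{N/4}=\tfrac12N\sqrt{N+1}.
\]
Together with~\eqref{eq:low} and $N\ge7$, this gives $4\alpha\ge\sqrt{N/2}-0.6\sqrt{N+1}\ge0.06\sqrt N$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For every pattern, the approximate occurrences under edit distance can be reported under pure differential privacy with additive error $k^{2/3}m^{o(1)}\polylog(n)$. The property behind this is that a string affects the answers only through a table of polynomial size, and that the tables of adjacent blocks combine stably. The following questions remain open:
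\begin{itemize}
\item Can the exponent $2/3$ be lowered to $1/2$ under pure privacy? It arises because the relative error in Lemma~\ref{lem:tree} shrinks by a factor of about $w$ per level, while each node has $w^3$ children.
\item Can the factor $m^{o(1)}$ be made polylogarithmic, with a polynomial dependence on $1/\epsilon$ for all $\epsilon$?
\item Is polynomially sublinear error possible in polynomial time, even under $(\epsilon,\delta)$-differential privacy?
\item Do the same bounds hold for $n\gg m$ when neighbouring texts may differ by an insertion or a deletion?
\end{itemize}

\appendix
\section{Runtime Analysis}\label{app:time}

We count operations on real numbers, including exponentiation and sampling from an explicit distribution. The summaries and partitions of Section~\ref{sec:cover} appear only in the analysis and are never computed.

For one window, there are $\exp(O(m\log m))$ strings in $\cX$, and at most $(2m+1)^{3B+1}=\exp(O(m\log^2m))$ transcripts. Algorithm~\ref{alg:envelope} can enumerate all pairs of a string and a transcript, and evaluate $p_u(y)$ by replaying Algorithm~\ref{alg:median}. So the algorithms of Theorem~\ref{thm:report} run in time $n\cdot\exp(O(m\log^2m))$.

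\end{document}
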